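# On the thin-film limit of energies with differential constraints and nonlocality of the Cosserat membrane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Γ-limits of homogeneous thin-film energies in which the whole weak limit of the rescaled field is retained. For a class of first-order constraints we identify the limit without any convexity assumption. It is local in the plane of the film, but in general not across the thickness. For constant-rank constraints with spanning wave cone, locality holds for all densities and all orientations of the film exactly when the wave cone is the whole space. This answers a question of Kreisbeck and Rindler and proves a conjecture of Bouchitté, Fonseca and Mascarenhas. In single-well nonlinear elasticity we determine exactly which elasticity tensors are compatible with a local limit. For all the others, including every isotropic one, the limit is not a multiple integral of any finite order.

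## 1. Introduction and main results

Consider a homogeneous film $\omega\times hI$, where $\omega\subset\mathbb R^{d-1}$ is a bounded Lipschitz domain, $d\ge2$ and $I=(-\frac12,\frac12)$. Written on $\Omega=\omega\times I$, the energy per unit thickness of a field $v\in L^p(\Omega,\mathbb R^m)$, $1<p<\infty$, is

$$\mathcal F_h(v)=\int_\Omega f(v)\,dx\quad\text{if }\mathcal A_hv=0\text{ in }\Omega,\qquad \mathcal F_h(v)=+\infty\quad\text{otherwise}.$$

Here $\mathcal A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$ has constant real coefficients, its symbol $A(\xi)=\sum A_\alpha\xi^\alpha$ has the same rank for all $\xi\neq0$, and $\mathcal A_h$ has the symbol $A(\xi',\xi_d/h)$. The density $f\ge0$ satisfies

$$f(z)\ge c|z|^p-C,\qquad |f(z)-f(\tilde z)|\le C(1+|z|+|\tilde z|)^{p-1}|z-\tilde z|.\tag{1.1}$$

In elasticity $\mathcal A=\operatorname{curl}$ and $v=\nabla_hu=(\nabla'u\,|\,h^{-1}\partial_3u)$. The weak limits are then of the form $(\nabla'u\,|\,b)$, and $b$ is called the Cosserat vector.

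In this paper we ask whether the Γ-limit of $\mathcal F_h$ under weak convergence is again an integral over $\Omega$. The membrane model of Le Dret and Raoult [16] minimizes $b$ out. Bouchitté, Fonseca and Mascarenhas kept its thickness average in [3] and the entire field in [4]. In the latter case the limit density depends on the profile $b(x',\cdot)$, and they conjectured that this dependence is in general nonlocal. For solenoidal vector fields, Krömer [15] showed that the limit is local. Kreisbeck and Rindler [14] obtained upper and lower bounds for first-order operators under extension and antisymmetry assumptions. They identified the limit when the two bounds agree, and stated its locality in the remaining cases as an open problem. Nonlocal limits are known when the energy has an additional length scale, coming from a second-gradient term (Dal Maso, Fonseca and Leoni [8]) or from periodic heterogeneities (Kreisbeck and Krömer [13]). To our knowledge, the homogeneous problem has remained open.

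Our method comes from the work of Bukal and Velčić [5] on linearly elastic composite plates. They split the scaled strain into a fixed part and a relaxation field, and study the minimal energy as a functional of the fixed part. By blowing up, cutting off and repeating the relaxation field, they reduce this functional to in-plane periodic cells of arbitrary aspect ratio. We take a whole thickness profile as the fixed part. Their procedure, combined with a cut-off that respects the constraint (Lemma 2.4), then identifies the limit. It acts only in the plane, however. Relaxation fields of long wavelength are shared by all layers of the film, and we show that this makes the limit nonlocal.

Set

$$V=\ker A(e_d),\qquad \Lambda=\bigcup_{\xi\ne0}\ker A(\xi).$$

The set $\Lambda$ is the wave cone. If $k=1$, write $A(\xi)=A'(\xi')+\xi_dA_d$ and, with $\dagger$ denoting the Moore–Penrose inverse, define

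$$P=-A_d^\dagger A',\qquad T_j=(\mathrm{Id}-A_dA_d^\dagger)A'P^j,\qquad Z(\xi')=\bigcap_{0\le j<m}\ker T_j(\xi').$$

The spaces of profiles and of limit fields are

$$\mathcal S=\{z\in L^p(I,\mathbb R^m): A_dz\text{ is constant}\},\qquad \mathcal U=\{v\in L^p(\omega,\mathcal S):T_j(\nabla')v=0,\ 0\le j<m\}.$$

For $z\in\mathcal S$ and $Y=I^{d-1}$, let

$$f_0(z)=\inf\Big\{\int_{Y\times I}f(w)\,dx:\ \gamma>0,\ w\text{ is }Y\text{-periodic},\ \mathcal A_\gamma w=0\text{ in }\mathbb R^{d-1}\times I,\ \int_Yw\,dx'=z\Big\},\tag{1.2}$$

and put $\mathcal F_0(v)=\int_\omega f_0(v(x',\cdot))\,dx'$. Throughout, $(h_n)_n$ is an arbitrary sequence decreasing to zero.

**Theorem 1.1.** *Let $k=1$, let $\omega$ be convex, and let $\dim Z(\xi')$ be the same for all $\xi'\ne0$.*

1. *(Compactness) If $\sup_n\mathcal F_{h_n}(v_n)<\infty$, then a subsequence of $(v_n)_n$ converges weakly in $L^p$ to some $v\in\mathcal U$.*
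2. *(Lower bound) If $v_n\rightharpoonup v\in\mathcal U$, then $\liminf_n\mathcal F_{h_n}(v_n)\ge\mathcal F_0(v)$.*
3. *(Upper bound) For every $v\in\mathcal U$ there exist $v_n\rightharpoonup v$ with $\mathcal F_{h_n}(v_n)\to\mathcal F_0(v)$.*

**Remark 1.1.** The condition on $Z$ always holds if $d=2$. It also holds for the row-wise divergence, where $Z=\mathbb R^m$, for the curl, where $Z(\xi')$ consists of all matrices $(a\otimes\xi'\,|\,b)$, and for direct sums of these. For the curl, the existence of the limit and its locality in $x'$ are due to [4].

We turn to the main question. We say that a functional $\mathcal F$ has *order $r$* if there is a function $g$ such that

$$\mathcal F(v)=\int_{\Omega^r}g\big(x^1,\dots,x^r,v(x^1),\dots,v(x^r)\big)\,dx^1\cdots dx^r$$

whenever $\mathcal F(v)<\infty$, the integral converging absolutely. Functionals of order one are called *local*. Let $\mathcal F^-$ and $\mathcal F^+$ be the lower and upper Γ-limits of $\mathcal F_{h_n}$. In the next theorem $k$ is arbitrary and no condition on $Z$ is imposed.

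**Theorem 1.2.**

1. *If $\Lambda+V\not\subset\Lambda$, then there is a set $K$ of three points such that, for $f=\operatorname{dist}^p(\cdot,K)$, no functional between $\mathcal F^-$ and $\mathcal F^+$ is local.*
2. *If $\Lambda=\mathbb R^m$ and $\omega$ is convex, then every Γ-limit of a subsequence of $\mathcal F_{h_n}$ equals $\int_\Omega f^{**}(v)\,dx$ wherever it is finite.*

*Consequently, if $\Lambda$ spans $\mathbb R^m$ and $\omega$ is convex, the limits are local for all densities and all orientations of the film if and only if $\Lambda=\mathbb R^m$.*

**Remark 1.2.** The first part applies to gradients of maps with at least two components, in every dimension and for every $p$. This proves the conjecture of [4] and answers the question of [14] in the negative. It also applies to linearized strains. For divergence-free matrix fields, locality holds for all densities exactly when there are fewer than $d$ rows. The case of one row is [15].

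Our last result shows that in elasticity nonlocality is the rule and needs no special choice of wells. Let $d=3$ and $\mathcal J_h(u)=\int_\Omega W(\nabla_hu)\,dx$. We assume that $W:\mathbb R^{3\times3}\to[0,\infty]$ is a Borel function and that, for some quadratic form $Q$,

$$W(RF)=W(F)\ \ \forall R\in SO(3),\qquad W\ge c\operatorname{dist}^2(\cdot,SO(3)),\qquad W(\mathrm{Id}+G)=Q(G)+o(|G|^2).\tag{1.3}$$

No upper growth bound is required, so $W$ may blow up as $\det F\downarrow0$. By (1.3), $Q$ depends only on $\operatorname{sym}G$ and is positive definite on symmetric matrices. Hence $Q(G)=q(e(G),s(G))$ for a unique positive definite form $q$ on $\mathbb R^{2\times2}_{\rm sym}\times\mathbb R^3$, where

$$e(G)=\operatorname{sym}(G_{\alpha\beta})_{\alpha,\beta\le2},\qquad s(G)=(G_{13}+G_{31},\ G_{23}+G_{32},\ G_{33}-G_{11}-G_{22}).$$

Let $\mathcal J^\pm(u,b)$ be the upper and lower Γ-limits for the convergence $u_n\to u$, $h_n^{-1}\partial_3u_n\rightharpoonup b$ in $L^2(\Omega,\mathbb R^3)$. A functional $\mathcal J(u,b)$ has order $r$ if $\mathcal J(u,\cdot)$ has order $r$ for every $u$. For $F\in\mathbb R^{3\times2}$ and $\sigma\in L^\infty(I,\mathbb R^3)$ put

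$$\mathcal K^\pm(F,\sigma)=|\omega|^{-1}\mathcal J^\pm\big(Fx',\,Fe_1\wedge Fe_2+\sigma(x_3)\big).$$

**Theorem 1.3.** *Assume (1.3).*

1. *Let $E\in\mathbb R^{2\times2}_{\rm sym}$ and $F_\delta x'=(x'+\delta Ex',0)$. Then*
$$\lim_{\delta\downarrow0}\delta^{-2}\mathcal K^\pm(F_\delta,\delta\sigma)=\min_{M\ge E}\int_Iq(M,\sigma(t))\,dt,\tag{1.4}$$
*where $M$ ranges over constant symmetric $2\times2$ matrices.*
2. *No functional between $\mathcal J^-$ and $\mathcal J^+$ has finite order, unless there is $c_0>0$ such that*
$$q(M,s)=q(M,0)+c_0|s|^2\quad\text{for all }M,s.\tag{1.5}$$
*No isotropic $Q$ satisfies (1.5).*
3. *Every positive definite form (1.5) arises from a density satisfying (1.3) whose Γ-limit exists and is local.*

**Remark 1.3.** The density $W=\operatorname{dist}^2(\cdot,SO(3))$ has standard quadratic growth. For $E=-\mathrm{Id}$, $\sigma=\varrho e_3$ and $\bar\varrho=\int_I\varrho$, the right-hand side of (1.4) is

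$$\int_I\varrho^2\,dt-\tfrac23\bar\varrho^{\,2}+\tfrac23(\bar\varrho-3)_+^2 .$$

Minimization over $M\ge E$ is familiar from tension field theory, see Pipkin [17] and Conti, Maggi and Müller [6]. What matters here is that one matrix $M$ has to serve all layers.

Section 2 contains the tools, and Sections 3, 4 and 5 contain the proofs of the three theorems. The results quoted from the literature are stated in the Appendix.

## 2. General framework

### 2.1. Notation

We write $x=(x',x_d)$, and $\nabla'$ for the gradient in $x'$. "Periodic" means periodic in $x'$ unless stated otherwise. The *horizontal mean* of a periodic field is its average in $x'$, which is a function of $x_d$. For $G\in\mathbb R^{3\times3}$, the matrix $G'$ consists of its first two columns. The map $\imath$ embeds $\mathbb R^{2\times2}$ as the upper left block of $\mathbb R^{3\times3}$. The symbol $\wedge$ denotes the cross product, and $f^{**}$ is the convex envelope.

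### 2.2. Variational functionals

We have $\mathcal F^-(v)=\inf\{\liminf_n\mathcal F_{h_n}(v_n):v_n\rightharpoonup v\}$, and $\mathcal F^+$ is defined with $\limsup$. The functionals $\mathcal J^\pm$ are defined in the same way. By coercivity only bounded sequences matter, and on bounded sets weak convergence is metrizable. Hence diagonal arguments are available, these functionals are sequentially lower semicontinuous, and the lower and upper limits coincide along a subsequence [7].

All our nonlocality statements use the following test.

**Lemma 2.1.** *Let $\mathcal F$ have order $r$, and let $H,H_0,\dots,H_r\subset I$ be disjoint measurable sets. Fix two vectors $z^0,z^1$. For $S\subset\{0,\dots,r\}$, let $v_S(x)=z^1$ if $x_d\in H\cup\bigcup_{i\in S}H_i$, and $v_S(x)=z^0$ otherwise. If all $\mathcal F(v_S)$ are finite, then*

$$\sum_S(-1)^{|S|}\mathcal F(v_S)=0.$$

*Proof.* Given $x^1,\dots,x^r\in\Omega$, some layer $\omega\times H_i$ contains none of these points. For $i\notin S$, the integrands corresponding to $S$ and $S\cup\{i\}$ therefore cancel at $(x^1,\dots,x^r)$. ∎

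### 2.3. Correctors

In this subsection and in Section 3 we assume the hypotheses of Theorem 1.1. We decompose fields as $v=a+b$, with $a$ taking values in $V^\perp$ and $b$ in $V$.

Every $z\in\mathcal S$ is $\mathcal A_\gamma$-free for all $\gamma$. Thus almost optimal fields $w$ in (1.2) satisfy $\|w\|_p\le C(1+\|z\|_p)$. Testing with $w+\tilde z-z$ gives

$$|f_0(z)-f_0(\tilde z)|\le C(1+\|z\|_p+\|\tilde z\|_p)^{p-1}\|z-\tilde z\|_p .\tag{2.1}$$

**Lemma 2.2.** *Every $V$-valued field solves the tangential system*

$$T_j(\nabla')v=0,\qquad 0\le j<m,\tag{2.2}$$

*and $P(\nabla')$ maps solutions of (2.2) to $V^\perp$-valued solutions. Moreover, $\mathcal A_hv=0$ if and only if (2.2) holds and*

$$\partial_da=hP(\nabla')v.\tag{2.3}$$

*Proof.* Applying $A_d^\dagger$ and $\mathrm{Id}-A_dA_d^\dagger$, we see that $\mathcal A_hv=0$ is equivalent to (2.3) together with $T_0(\nabla')v=0$. Likewise, $z=a+b$ belongs to $\ker A(\xi',\tau)$ if and only if $\tau a=P(\xi')z$ and $T_0(\xi')z=0$.

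For large $\tau$ the first condition reads $z=(\mathrm{Id}-P/\tau)^{-1}b$. Hence $z\mapsto b$ is injective on the kernel, and by constancy of the rank it is onto $V$. So $T_0(\mathrm{Id}-P/\tau)^{-1}$ vanishes on $V$. Expanding in $1/\tau$ shows that every $T_j$ vanishes on $V$.

By the Cayley–Hamilton theorem, $T_m$ is a combination of $T_0,\dots,T_{m-1}$ with polynomial coefficients. This gives the invariance under $P(\nabla')$. Finally, (2.3) implies $\partial_dT_j(\nabla')v=hT_{j+1}(\nabla')v$, so (2.2) follows by induction from the case $j=0$. ∎

**Lemma 2.3.** *Let $a(x')$ be a $V^\perp$-valued exponential polynomial solving (2.2). Let $b=\sum_ig_i(x')b_i(x_d)$ be a finite sum, with exponential polynomials $g_i$ and $b_i\in L^p(I,V)$. Then there are $\mathcal A_h$-free fields $v^h$ on $\mathbb R^{d-1}\times I$ such that $v^h-(a+b)\to0$ uniformly on bounded sets. If $a$ and the $g_i$ are $Y$-periodic trigonometric polynomials, then $v^h$ is $Y$-periodic.*

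*Proof.* The $g_i$, the components of $a$ and all their derivatives span a finite-dimensional space $X$. Let $X_0$ be the space of solutions of (2.2) with components in $X$. By Lemma 2.2,

$$\partial_da^h=hP(\nabla')(a^h+b),\qquad a^h(\cdot,0)=a,$$

is a linear ordinary differential equation in $X_0$. Its solution is $V^\perp$-valued and equals $a+O(h)$. Take $v^h=a^h+b$. ∎

The next lemma is the main tool. It replaces the truncation of correctors in [5]. At high frequencies we use the projection of Fonseca and Müller [10], which was adapted to films in [14]. At low frequencies we integrate (2.3).

**Lemma 2.4.** *Let $U\subset\mathbb R^{d-1}$ be an open cube, let $\varphi\in C_c^\infty(U)$, and let $I_0\Subset I_1$ be bounded open intervals. Suppose that $v_n\rightharpoonup0$ in $L^p(U\times I_1)$ and $\mathcal A_{h_n}v_n=0$ there. Then there are $U$-periodic fields $w_n$ with $\mathcal A_{h_n}w_n=0$ in $\mathbb R^{d-1}\times I_0$ and*

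$$\|w_n-\varphi v_n\|_{L^p(U\times I_0)}\to0 .$$

*Proof.* Write $h=h_n$, extend $y=\varphi v_n$ periodically, and fix $N\ge1$. Let $\psi\in C_c^\infty(B(0,2))$ be even and equal to one on $B(0,1)$. The in-plane Fourier multiplier $\Psi$ with symbol $\psi(h\xi'/N)$ is bounded on $L^p$, uniformly in $h$ and $N$. We correct $(\mathrm{Id}-\Psi)y$ and $\Psi y$ separately.

*Step 1 (High frequencies).* Take $\zeta\in C_c^\infty(I_1)$ equal to one on $I_0$, and regard $\tilde y=\zeta(\mathrm{Id}-\Psi)y$ as periodic in all variables. Then

$$\mathcal A_h\tilde y=(\mathrm{Id}-\Psi)\big[\zeta A'(\nabla'\varphi)v_n+h^{-1}\zeta'A_dy\big],\qquad\text{so}\qquad \|\mathcal A_h\tilde y\|_p\le C/h .$$

Define $w^{\rm hi}$ by projecting each Fourier coefficient of $\tilde y$ orthogonally onto $\ker A(\xi',\xi_d/h)$. This field is $\mathcal A_h$-free. The difference $\tilde y-w^{\rm hi}$ is obtained from $\mathcal A_h\tilde y$ by the multiplier $-iA(\xi',\xi_d/h)^\dagger$. The function $A^\dagger$ is smooth and homogeneous of degree $-1$, and only frequencies with $|\xi'|\ge N/h$ occur. Theorem A.1 therefore gives

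$$\|\tilde y-w^{\rm hi}\|_p\le C\frac hN\|\mathcal A_h\tilde y\|_p\le \frac CN .$$

*Step 2 (The tangential system).* Let $a_n$ be the $V^\perp$-part of $v_n$. By (2.3), $\partial_da_n\to0$ in $L^p(I_1,W^{-1,p}(U))$. Also $\int_{I_1}a_n\,dx_d\rightharpoonup0$ in $L^p(U)$, and hence this integral tends to zero strongly in $W^{-1,p}(U)$. It follows that

$$a_n\to0\quad\text{in }L^p(I_1,W^{-1,p}(U)).$$

Let $\Pi$ be the in-plane multiplier given by the orthogonal projection onto $Z(\xi')$, and by the identity at $\xi'=0$. It preserves $V^\perp$-valued fields, because $V\subset Z(\xi')$. The matrix $B(\xi')$ obtained by stacking the blocks $|\xi'|^{-j-1}T_j(\xi')$ has constant rank, and $\mathrm{Id}-\Pi$ has the symbol $B^\dagger B$. By Theorem A.1, on almost every slice,

$$\|(\mathrm{Id}-\Pi)(\varphi a_n)\|_{L^p(U)}\le C\sum_{j<m}\|T_j(\nabla')(\varphi a_n)\|_{W^{-j-1,p}_{\rm per}(U)}\le C\|a_n\|_{W^{-1,p}(U)} .$$

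The second inequality holds because $T_j(\nabla')a_n=0$, so that only derivatives of $a_n$ of order at most $j$ remain. Thus $(\mathrm{Id}-\Pi)(\varphi a_n)\to0$ in $L^p(U\times I_1)$.

*Step 3 (Low frequencies).* Write $\Psi y=a+b$. Its slices lie in the finite-dimensional space $X$ of periodic fields with frequencies $|\xi'|\le2N/h$, which we equip with the $L^p$-norm. By Bernstein's inequality, $hP(\nabla')$ has norm at most $CN$ on $X$. By (2.3),

$$\partial_da=hP(\nabla')(a+b)+g,\qquad\|g\|_p\le Ch .$$

By Step 2 we can choose $t_n\in I_1$ with $\|(\mathrm{Id}-\Pi)a(\cdot,t_n)\|_p\to0$. Solve in $X$ the problem

$$\partial_d\tilde a=hP(\nabla')(\tilde a+b),\qquad \tilde a(\cdot,t_n)=\Pi a(\cdot,t_n).$$

By Lemma 2.2, $\tilde a$ remains a $V^\perp$-valued solution of (2.2), and $w^{\rm lo}=\tilde a+b$ is $\mathcal A_h$-free. Gronwall's inequality yields

$$\|w^{\rm lo}-\Psi y\|_p\le Ce^{CN}\big(\|(\mathrm{Id}-\Pi)a(\cdot,t_n)\|_p+h\big)\to0 .$$

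Altogether, $\limsup_n\|w^{\rm hi}+w^{\rm lo}-y\|_{L^p(U\times I_0)}\le C/N$. It remains to let $N=N(n)$ tend to infinity sufficiently slowly. ∎

**Lemma 2.5.** *Let $D$ be an open subset of a cube $U$, let $v\in L^p(D,\mathcal S)$ and let $\eta>0$. There are $U$-periodic, $\mathcal A_{h_n}$-free fields $c_n\rightharpoonup0$ in $L^p(U\times I)$, whose horizontal means tend to zero strongly in $L^p(I)$, such that*

$$\limsup_n\int_{D\times I}f(v+c_n)\,dx\le\int_Df_0(v(x',\cdot))\,dx'+\eta .$$

*Proof.* The fields constructed below satisfy $\limsup_n\|c_n\|_p\le C(1+\|v\|_p)$. By (1.1) and (2.1), we may therefore assume that $v=\sum_iz_i\mathbb 1_{U_i}$. Here the $U_i\subset D$ are finitely many disjoint open cubes, and $|D\setminus\bigcup U_i|$ is as small as we wish.

Choose almost optimal pairs $(\gamma_i,w_i)$ for $f_0(z_i)$. For $t<1$, the field $w_i(x',tx_d)$ is $\mathcal A_{t\gamma_i}$-free, and it tends to $w_i$ in $L^p$ as $t\uparrow1$. After a further small change of the $z_i$, we may thus assume that $w_i$ and its horizontal mean $z_i$ are defined on an interval $I_1\Supset I$.

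The fields

$$c_{i,n}(x)=w_i(\gamma_ix'/h_n,x_d)-z_i(x_d)$$

are $\mathcal A_{h_n}$-free and tend weakly to zero. Take $\varphi_i\in C_c^\infty(U_i,[0,1])$. Lemma 2.4 gives $U$-periodic, $\mathcal A_{h_n}$-free fields $c_n$ with $c_n-\sum_i\varphi_ic_{i,n}\to0$ in $L^p(U\times I)$. Their horizontal means tend to zero in $L^p(I)$, by periodic averaging on each slice and dominated convergence. Periodic averaging also gives

$$\limsup_n\int_{U_i\times I}f(z_i+c_n)\,dx\le|U_i|\int_{Y\times I}f(w_i)\,dx+C(1+\|z_i\|_p^p)\,|U_i\cap\{\varphi_i\ne1\}| .$$

The last term can be made arbitrarily small. ∎

**Proposition 2.6.** *The function $f_0$ is sequentially weakly lower semicontinuous on $\mathcal S$.*

*Proof.* We have $\mathcal S=V^\perp\oplus L^p(I,V)$, and the first summand is finite-dimensional. By (2.1), it suffices to prove midpoint convexity along $L^p(I,V)$.

Let $z\in\mathcal S$ and $\beta\in L^p(I,V)$, and let $\chi$ be a $Y$-periodic trigonometric polynomial of mean zero. Apply Lemmas 2.3 and 2.5 to $v=z+\chi\beta$, with $D=U=Y$. The fields $v^{h_n}+c_n$ are periodic and $\mathcal A_{h_n}$-free, and their horizontal means converge strongly to $z$. Hence

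$$f_0(z)\le\int_Yf_0(z+\chi(x')\beta)\,dx'.$$

Let $\chi$ converge in $L^p$ to a function with values $\pm1$. ∎

## 3. Identification of the limit and proof of Theorem 1.1

### 3.1. Compactness

By (1.1), a sequence of bounded energy is bounded in $L^p$. Passing to the limit in (2.2) and (2.3) shows that its weak limit points belong to $\mathcal U$.

### 3.2. Lower bound

We use the blow-up method [9]. We may assume that the energies converge to a finite limit and that the measures $\big(\int_If(v_n)\,dx_d\big)dx'$ converge weakly\* to a measure $\mu$ on $\omega$. It suffices to prove that $\frac{d\mu}{dx'}(x_0')\ge f_0(z)$, where $z=v(x_0',\cdot)$, for almost every $x_0'$.

Let $x_0'$ be a $p$-Lebesgue point of $v\in L^p(\omega,\mathcal S)$ at which $\mu$ has a finite density. Choose $r_j\downarrow0$ with $\mu(x_0'+r_j\partial Y)=0$. Then choose $n_j$ so large that $\gamma_j=h_{n_j}/r_j\downarrow0$ and that $\tilde v_j(x)=v_{n_j}(x_0'+r_jx',x_d)$ satisfies

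$$\int_{Y\times I}f(\tilde v_j)\,dx\to\frac{d\mu}{dx'}(x_0'),\qquad\tilde v_j\rightharpoonup z\ \text{ in }L^p(Y\times I).$$

The fields $\tilde v_j-z$ are $\mathcal A_{\gamma_j}$-free.

Along a subsequence, $\big(\int_I|\tilde v_j|^p\,dx_d\big)dx'$ converges weakly\* to a finite measure $\nu$ on the open cube $Y$. Given $\eta>0$, take an open set $Y_0\Subset Y$ for which $\nu(Y\setminus Y_0)+|Y\setminus Y_0|$ is sufficiently small. Let $\varphi\in C_c^\infty(Y,[0,1])$ equal one on $Y_0$. Then

$$\limsup_j\int_{Y\times I}f\big(z+\varphi(\tilde v_j-z)\big)\,dx\le\frac{d\mu}{dx'}(x_0')+\eta .$$

Fix $0<t<1$. Lemma 2.4 gives periodic $\mathcal A_{\gamma_j}$-free fields $w_j$ with $w_j-\varphi(\tilde v_j-z)\to0$ in $L^p(Y\times tI)$. The fields $(z+w_j)(x',tx_d)$ are periodic and $\mathcal A_{t\gamma_j}$-free on $\mathbb R^{d-1}\times I$. Their horizontal means belong to $\mathcal S$ and converge weakly to $z(t\,\cdot)$. By (1.1) and Proposition 2.6,

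$$t\,f_0(z(t\,\cdot))\le\frac{d\mu}{dx'}(x_0')+\eta .$$

Let $t\uparrow1$, using (2.1), and then let $\eta\downarrow0$.

### 3.3. Construction of a recovery sequence

Let $v=a+b\in\mathcal U$. Then $a$ depends only on $x'$ and solves (2.2). Each equation in (2.2) is homogeneous, so dilation and mollification approximate $a$ in $L^p(\omega)$ by smooth solutions on convex neighbourhoods of $\bar\omega$. By Theorem A.2, these are in turn approximated by exponential polynomial solutions. We approximate $b$ by $V$-valued polynomials.

Lemma 2.3 and a diagonal argument now give $\mathcal A_{h_n}$-free fields $v_n\to v$ strongly in $L^p(\Omega)$. Adding the correctors of Lemma 2.5, with $D=\omega$, we obtain $\mathcal F^+(v)\le\mathcal F_0(v)+\eta$ for every $\eta>0$. A further diagonal argument and the lower bound complete the proof. ∎

## 4. Locality across the thickness and proof of Theorem 1.2

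*Proof of part 1.* Choose $\xi\neq0$, $\lambda\in\ker A(\xi)$ and $\beta\in V$ such that $\mu=\lambda+\beta\notin\Lambda$. Then $\beta\ne0$, and $\xi'\ne0$ because otherwise $\mu\in V$. Since $\beta\in\Lambda$, the vectors $\mu$ and $\beta$ are linearly independent. Set

$$K=\{\mu,-\mu,\beta\},\qquad H=(0,\tfrac12).$$

Fields with values in $V$ that depend only on $x_d$ are $\mathcal A_h$-free. Hence $\mathcal F^+(\beta)=0$, and $\mathcal F^+$ is finite at $\beta\mathbb 1_H(x_d)$ and at $\beta\mathbb 1_{I\setminus H}(x_d)$. By Lemma 2.1, a local functional $\mathcal F$ between $\mathcal F^-$ and $\mathcal F^+$ would satisfy

$$\mathcal F(\beta\mathbb 1_H)+\mathcal F(\beta\mathbb 1_{I\setminus H})=\mathcal F(0)+\mathcal F(\beta).$$

It is therefore enough to show that $\mathcal F^+(0)=0$ and $\mathcal F^-(\beta\mathbb 1_H)>0$.

*Step 1 (The whole film can oscillate).* Let $\mathcal B$ be the potential from Theorem A.3, of order $l$. Choose $\beta_0$ with $B(e_d)\beta_0=\beta$. For a smooth $1$-periodic function $\chi:\mathbb R\to[-1,1]$ of mean zero, set

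$$v^h=\lambda\,\chi\Big(\frac{\xi'\cdot x'+h\xi_dx_d}{\sqrt h}\Big)+\mathcal B_h\Big[\frac{(hx_d)^l}{l!}\,\chi\Big(\frac{\xi'\cdot x'}{\sqrt h}\Big)\beta_0\Big].$$

Both summands are $\mathcal A_h$-free. In the second one, a term with $j$ in-plane derivatives is of size $O(h^{j/2})$. Hence $v^h=\mu\chi(\xi'\cdot x'/\sqrt h)+O(\sqrt h)\rightharpoonup0$, and

$$\mathcal F^+(0)\le|\Omega||\mu|^p\int_0^1(1-|\chi|)^p\,dt .$$

The infimum of the right-hand side over $\chi$ is zero.

*Step 2 (Half of the film cannot).* Suppose that, along a subsequence, $v_n\rightharpoonup\beta\mathbb 1_H$ and $\mathcal F_{h_n}(v_n)\to0$. Projecting onto a nearest point of $K$, we write

$$v_n=\kappa_n\beta+\theta_n\mu+o(1)\ \text{ in }L^p,\qquad\kappa_n\in\{0,1\},\quad|\theta_n|=1-\kappa_n .$$

By linear independence, $\kappa_n\rightharpoonup\mathbb 1_H$. This convergence is strong, because the $\kappa_n$ and their limit are characteristic functions. Thus

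$$\rho_n:=|v_n-\beta\mathbb 1_H-\theta_n\mu|^p+\big||\theta_n|-\mathbb 1_{I\setminus H}\big|\to0\quad\text{in }L^1(\Omega).$$

For large $n$, disjoint cubes of side $h_n$ contained in $\omega$ cover at least half of its measure. For one of them, say $x_n'+h_nY$, the average of $\rho_n$ over $(x_n'+h_nY)\times I$ is at most $2\|\rho_n\|_1/|\omega|$.

Rescale this cell to $Y\times I$, keeping the same notation. The constraint becomes $\mathcal Av_n=0$. Since $\mathcal A(\beta\mathbb 1_H)=0$, we obtain

$$\mathcal A(\theta_n\mu+r_n)=0,\qquad r_n\to0\text{ in }L^p,\qquad|\theta_n|\to\mathbb 1_{I\setminus H}\text{ in }L^1 .$$

By Lemma A.4, a subsequence of $(\theta_n)_n$ converges in $L^p_{\rm loc}(Y\times I)$ to a smooth function $\theta$. But $|\theta|=\mathbb 1_{I\setminus H}$ almost everywhere, which is impossible. ∎

*Proof of part 2.* Let $\mathcal F$ be the Γ-limit along a subsequence, not relabelled. By convexity, $\mathcal F(v)\ge\int_\Omega f^{**}(v)\,dx$. Suppose that $\mathcal F(v)<\infty$, and take $\mathcal A_{h_n}$-free fields $v_n\rightharpoonup v$.

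We may assume that $0\in\omega$. For $0<t<1$ and a mollifier $\rho$ of sufficiently small support, define $Sv(x)=(\rho*v)(tx)$. The operator $S$ is compact from $L^p(\Omega)$ to $C(\bar\Omega)$, and it preserves each constraint $\mathcal A_hv=0$. In particular, $Sv_n\to Sv$ uniformly.

Fix $n$. The wave cone of $\mathcal A_{h_n}$ is $\mathbb R^m$, so the corresponding envelope in Theorem A.3 is convex and therefore at most $f^{**}$. Tile $\Omega$ by small cubes, up to a thin boundary layer. In each cube, add to $Sv_n$ a rescaled, compactly supported field $\mathcal B_{h_n}\psi$ that is almost optimal for the value of $Sv_n$ at the centre. These additions have mean zero on each cube and are bounded in $L^p(\Omega)$. As the mesh size tends to zero, we obtain $\mathcal A_{h_n}$-free fields converging weakly to $Sv_n$, with limiting energy at most $\int_\Omega f^{**}(Sv_n)\,dx$.

A diagonal argument gives $\mathcal F(Sv)\le\int_\Omega f^{**}(Sv)\,dx$. Now let $Sv\to v$ in $L^p$ and use the lower semicontinuity of $\mathcal F$. ∎

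For the last assertion of the theorem, note that a change of orientation replaces $A(\xi)$ by $A(O\xi)$ with $O\in SO(d)$, and leaves $\Lambda$ unchanged. If $\Lambda$ spans $\mathbb R^m$ but differs from it, then $\Lambda$ is not closed under addition. Hence $\Lambda+\ker A(Oe_d)\not\subset\Lambda$ for some $O$, and part 1 applies.

## 5. Elastic films and proof of Theorem 1.3

Put $\Sigma(F)=Fe_3-Fe_1\wedge Fe_2$ for $F\in\mathbb R^{3\times3}$. Direct computation gives

$$\Sigma(RF)=R\,\Sigma(F)\quad\text{for }R\in SO(3),\qquad\Sigma(\mathrm{Id}+G)=s(G)-Ge_1\wedge Ge_2 .\tag{5.1}$$

Along sequences of bounded energy converging to $(u,b)$, the fields $\Sigma(\nabla_{h_n}u_n)$ converge to $\Sigma(\nabla'u\,|\,b)$ in distributions. Indeed, such sequences converge weakly in $H^1$, and $2\times2$ minors are weakly continuous. This is the reason for using the coordinate $s$.

### 5.1. Compactness

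**Lemma 5.1.** *Let $\delta_j\downarrow0$, $F_j\to F$ and $\delta_j^{-2}\mathcal K^-(F_j,\delta_j\sigma)\to L<\infty$. Then there are measurable maps $R_j:\omega\to SO(3)$ and a bounded sequence $(G_j)_j\subset L^2(\Omega,\mathbb R^{3\times3})$ such that:*

- *(a) $\limsup_j\int_\Omega Q(G_j)\,dx\le L|\omega|$;*
- *(b) $\delta_j^{-1}(R_j'-F_j)+R_jG_j'\to0$ in distributions on $\Omega$;*
- *(c) $R_js(G_j)\rightharpoonup\sigma$ in $L^2(\Omega)$;*
- *(d) $R_j'\xi\to F\xi$ in $L^2(\omega)$ whenever $|F\xi|=|\xi|$.*

*Proof.* Let $(\phi_i)_i\subset C_c^\infty(\Omega)$ be dense in $L^2(\Omega)$. For each $j$, select a sufficiently late term $u_j$ of an almost optimal sequence for $\mathcal K^-(F_j,\delta_j\sigma)$, and denote its thickness by $\hat h_j\le\delta_j$. We can arrange that

$$\mathcal J_{\hat h_j}(u_j)\le\delta_j^2(L|\omega|+o(1)),\qquad\|u_j-F_jx'\|_2\le\delta_j^2,\tag{5.2}$$

$$\Big|\int_\Omega\big(\delta_j^{-1}\Sigma(\nabla_{\hat h_j}u_j)-\sigma\big)\phi_i\,dx\Big|\le\frac1j\qquad\text{for }i\le j.\tag{5.3}$$

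Let $\omega_j$ be the union of the squares of the grid $\hat h_j\mathbb Z^2$ contained in $\omega$. Each square corresponds to a cube in the unscaled film. As in [11], we apply Theorem A.5 on these cubes and obtain

$$\nabla_{\hat h_j}u_j=R_j(x')(\mathrm{Id}+\delta_j\tilde G_j)\quad\text{on }\omega_j\times I,\qquad\|\tilde G_j\|_2\le C .$$

Outside $\omega_j$ put $R_j=\mathrm{Id}$ and $\tilde G_j=0$.

Let $G_j=\tilde G_j$ where $|\tilde G_j|\le\delta_j^{-1/2}$, and $G_j=0$ elsewhere. Then $G_j-\tilde G_j\to0$ in $L^1$ and $\delta_jG_j\to0$ uniformly. Property (a) follows from (1.3) and the first bound in (5.2). The second bound gives $\delta_j^{-1}(\nabla'u_j-F_j)\to0$ in distributions, which yields (b).

By (5.1), $\delta_j^{-1}\Sigma(\nabla_{\hat h_j}u_j)-R_js(G_j)\to0$ in $L^1_{\rm loc}(\Omega)$. So (5.3) implies (c). Finally, multiplying (b) by $\delta_j$ gives $R_j'\rightharpoonup F$. In the situation of (d) the norms converge as well, so the convergence is strong. ∎

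### 5.2. Construction of recovery sequences

We denote the horizontal mean by $\langle\cdot\rangle$.

**Lemma 5.2.** *Let $y_\delta\in C^\infty(\mathbb R^2,\mathbb R^3)$ and $F_\delta\in\mathbb R^{3\times2}$ be such that $y_\delta-F_\delta x'$ is periodic with respect to a lattice. Suppose that*

$$\nabla'y_\delta=R_\delta(\mathrm{Id}+\delta\imath(M_\delta))',\qquad R_\delta(x')\in SO(3),\quad M_\delta(x')\in\mathbb R^{2\times2}_{\rm sym}.$$

*Let $\tau_\delta(x',t)$ have the same periodicity, be Lipschitz in $x'$ uniformly in $t$, and satisfy $\langle\tau_\delta\rangle=\sigma$. If $M_\delta$ and $\tau_\delta$ are bounded uniformly in $\delta$, then*

$$\delta^{-2}\mathcal K^+(F_\delta,\delta\sigma)\le\int_I\big\langle q(M_\delta,R_\delta^T\tau_\delta)\big\rangle\,dt+o(1)\qquad\text{as }\delta\downarrow0 .$$

*Proof.* Set $\beta=\partial_1y_\delta\wedge\partial_2y_\delta+\delta\tau_\delta$. Minors are null Lagrangians, so $\langle\beta\rangle=F_\delta e_1\wedge F_\delta e_2+\delta\sigma$. The maps

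$$u^h(x)=\sqrt h\,y_\delta(x'/\sqrt h)+h\int_0^{x_3}\beta(x'/\sqrt h,t)\,dt$$

converge to $(F_\delta x',\langle\beta\rangle)$ in the required sense. For fixed $\delta$ they satisfy

$$\nabla_hu^h=(\nabla'y_\delta\,|\,\beta)(x'/\sqrt h,x_3)+O(\sqrt h).$$

Moreover, $(\nabla'y_\delta\,|\,\beta)=R_\delta(\mathrm{Id}+\delta G)$, where

$$G=\imath(M_\delta)+\big((\operatorname{tr}M_\delta+\delta\det M_\delta)e_3+R_\delta^T\tau_\delta\big)\otimes e_3 .$$

This field is uniformly bounded, with $e(G)=M_\delta$ and $s(G)=R_\delta^T\tau_\delta+O(\delta)$. The claim follows from (1.3) and periodic averaging. ∎

### 5.3. Wrinkled and folded films

*Proof of part 1 of Theorem 1.3.*

*Step 1 (Lower bound).* Apply Lemma 5.1 with $F_j=F_{\delta_j}$, along a sequence realizing the lower limit, which we may assume finite. Pass to a subsequence with $G_j\rightharpoonup G$. By (d), $R_j\to\mathrm{Id}$ in $L^2$. Hence $R_jG_j\rightharpoonup G$, and (c) gives $s(G)=\sigma$.

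The first term in (b) does not depend on $x_3$. Differentiating (b) with respect to $x_3$, we find $\partial_3G'=0$. So $M=e(G)$ depends only on $x'$.

For a unit vector $\xi\in\mathbb R^2\subset\mathbb R^3$ we have $\xi\cdot R_j\xi\le1$, and therefore

$$\delta_j^{-1}\xi\cdot(R_j'-F_j)\xi\le-E\xi\cdot\xi .$$

Testing (b) with nonnegative functions gives $M\ge E$ almost everywhere. By (a) and convexity,

$$L|\omega|\ge\int_\omega\int_Iq(M(x'),\sigma(t))\,dt\,dx'\ge|\omega|\min_{M\ge E}\int_Iq(M,\sigma)\,dt .$$

*Step 2 (Upper bound).* We use the usual superposition of two corrugations, cf. [6]. Given $M\ge E$, choose orthonormal coordinates in the plane in which $M-E=\operatorname{diag}(p_1^2,p_2^2)$. For $N\in\mathbb N$ put

$$w=2p_1\sin x_1+\frac{2p_2}N\sin Nx_2,$$

$$z_1=-\frac{p_1^2}2\sin2x_1-\frac{4p_1p_2}N\cos x_1\sin Nx_2,\qquad z_2=-\frac{p_2^2}{2N}\sin2Nx_2 .$$

Then

$$M^N:=E+\operatorname{sym}\nabla'z+\tfrac12\nabla'w\otimes\nabla'w=M+O(1/N).$$

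For fixed $N$, the map $y_\delta=F_\delta x'+(\delta z,\sqrt\delta\,w)$ satisfies

$$(\nabla'y_\delta)^T\nabla'y_\delta=\mathrm{Id}+2\delta M^N+O(\delta^2).$$

By polar decomposition, it has the form required in Lemma 5.2, with $R_\delta\to\mathrm{Id}$ and $M_\delta\to M^N$ uniformly. Take $\tau_\delta=\sigma$, let $\delta\downarrow0$, and then let $N\to\infty$. ∎

Formula (1.4) detects nonlocality only when $q$ couples its two arguments. In the uncoupled case we consider a film that is completely folded up in one direction.

**Proposition 5.3.** *Let $q(M,s)=q(M,0)+D^{-1}s\cdot s$, with $D$ symmetric and positive definite. Let $\eta\perp e_3$ be a unit vector. Let $d_1\le d_2$ be the eigenvalues of the quadratic form of $D$ restricted to $\eta^\perp$, with orthonormal eigenvectors $a_1,a_2$. Let $\sigma=a_1$ on a set $H\subset I$ of measure $\theta$, and $\sigma=a_2$ elsewhere. Then, for $F=(\eta\otimes\eta)'$,*

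$$\lim_{\delta\downarrow0}\delta^{-2}\mathcal K^\pm(F,\delta\sigma)=\min_{d_1\le\rho\le d_2}\Big(\frac\theta\rho+\frac{1-\theta}{d_1+d_2-\rho}\Big).\tag{5.4}$$

*Proof. Step 1 (Lower bound).* Apply Lemma 5.1 with $F_j=F$. By (d), $R_j\eta\to\eta$ in $L^2$. Thus $R_j^Ta_1,R_j^Ta_2$ is asymptotically an orthonormal basis of $\eta^\perp$. Along a subsequence, the limits

$$\rho_i=\lim_j\frac1{|\omega|}\int_\omega DR_j^Ta_i\cdot R_j^Ta_i\,dx',\qquad i=1,2,$$

exist. They lie in $[d_1,d_2]$ and satisfy $\rho_1+\rho_2=d_1+d_2$.

Let $g(x_3)=a_1/\rho_1$ on $H$ and $g(x_3)=a_2/\rho_2$ elsewhere. Young's inequality gives

$$Q(G_j)\ge D^{-1}s(G_j)\cdot s(G_j)\ge2g\cdot R_js(G_j)-DR_j^Tg\cdot R_j^Tg .$$

We integrate, using (a), (c) and the independence of $R_j$ from $x_3$. The result is $L\ge\theta/\rho_1+(1-\theta)/\rho_2$.

*Step 2 (Upper bound).* Put $\zeta=\eta\wedge e_3$. Let $\vartheta\in C^\infty(\mathbb R)$ satisfy $\vartheta(t+1)=\vartheta(t)+\pi$, and let $R(t)$ be the rotation about $\eta$ through the angle $\vartheta(t)$. Define

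$$y(x')=(\eta\cdot x')\eta+\int_0^{\zeta\cdot x'}R(t)\zeta\,dt .$$

Then $\nabla'y=R(\zeta\cdot x')'$. The map $y-Fx'$ is periodic, since $R(t+1)\zeta=-R(t)\zeta$.

Set $\bar D=\langle RDR^T\rangle$ and $\tau=RDR^T\bar D^{-1}\sigma$. Lemma 5.2, with $M_\delta=0$, gives

$$\limsup_{\delta\downarrow0}\delta^{-2}\mathcal K^+(F,\delta\sigma)\le\int_I\bar D^{-1}\sigma\cdot\sigma\,dt .$$

Now let $\vartheta$ approximate on $(0,1)$ a function equal to $0$ on a set of measure $\lambda\in[0,1]$ and to $\pi/2$ on the rest. The entries $\bar Da_i\cdot\eta$ vanish because of the shift by $\pi$. Therefore, in the basis $(a_1,a_2,\eta)$,

$$\bar D\to\operatorname{diag}(\rho,\ d_1+d_2-\rho,\ D\eta\cdot\eta),\qquad\rho=\lambda d_1+(1-\lambda)d_2 .$$

Optimizing over $\lambda$ proves (5.4). ∎

### 5.4. Nonlocality and the exceptional tensors

*Proof of part 2 of Theorem 1.3.* Suppose that some $\mathcal J$ with $\mathcal J^-\le\mathcal J\le\mathcal J^+$ has order $r$.

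*Step 1.* Let $\sigma$ take two fixed values, the first on a set of measure $\theta$. Each of the limits (1.4) and (5.4) is then a continuous function $\Phi(\theta)$ of $\theta$ alone.

Apply Lemma 2.1 with $|H|=\theta$ and $|H_i|=t$. The energies involved are finite for small $\delta$. Dividing by $\delta^2|\omega|$ and letting $\delta\downarrow0$, we obtain

$$\sum_{i=0}^{r+1}(-1)^i\binom{r+1}i\Phi(\theta+it)=0\qquad\text{whenever }\theta,t\ge0,\ \ \theta+(r+1)t\le1 .$$

Hence $\Phi$ agrees with a polynomial of degree at most $r$ on each dyadic grid. The grids are nested and $\Phi$ is continuous, so $\Phi$ is a polynomial on $[0,1]$.

*Step 2.* Completing the square, write

$$q(M,s)=q_0(M-\mathcal Ls)+q_1(s),$$

where $q_0=q(\cdot,0)$ and $\mathcal L:\mathbb R^3\to\mathbb R^{2\times2}_{\rm sym}$ is linear. If $\mathcal L\ne0$, there is a vector $a$ such that the smallest eigenvalue of $\mathcal La$ is $-2$. For $E=-\mathrm{Id}$ and $\sigma=a\mathbb 1_H$, formula (1.4) gives

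$$\Phi(\theta)=\theta q_1(a)+\theta(1-\theta)q_0(\mathcal La)+\min_{M\ge-\mathrm{Id}}q_0(M-\theta\mathcal La).$$

The last term vanishes for $\theta\le\frac12$ and is positive for $\theta>\frac12$. This contradicts Step 1, so $\mathcal L=0$.

*Step 3.* Proposition 5.3 now applies. For small $\theta$ the minimum in (5.4) is attained at $\rho=d_1$, so that

$$\Phi(\theta)=\frac\theta{d_1}+\frac{1-\theta}{d_2}.$$

By Step 1 this identity holds on all of $[0,1]$. But (5.4) gives $\Phi(1)=1/d_2$, so $d_1=d_2$. Thus $Da\cdot a=D_{33}|a|^2$ on every plane containing $e_3$, and hence on $\mathbb R^3$. This is (1.5).

Finally, let $Q(G)=\mu|\operatorname{sym}G|^2+\frac\lambda2(\operatorname{tr}G)^2$, where $\mu>0$ and $3\lambda+2\mu>0$. Then

$$q(M,s)=\mu|M|^2+\tfrac\mu2(s_1^2+s_2^2)+\mu(s_3+\operatorname{tr}M)^2+\tfrac\lambda2(s_3+2\operatorname{tr}M)^2 .$$

The mixed term is $2(\lambda+\mu)s_3\operatorname{tr}M$, and $\lambda+\mu>0$. So (1.5) fails. ∎

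*Proof of part 3 of Theorem 1.3.* Given a form (1.5), define

$$W(F)=W_0(F')+c_0|\Sigma(F)|^2,\qquad W_0(F')=q\big(\tfrac12(F'^TF'-\mathrm{Id}),0\big).$$

Frame indifference and the expansion in (1.3) follow from (5.1). For the lower bound in (1.3), write $F'=R'U$ with $R\in SO(3)$ and $U=(F'^TF')^{1/2}$. Then $Fe_1\wedge Fe_2=(\det U)Re_3$. Both $|U-\mathrm{Id}|$ and $|\det U-1|$ are at most $|U^2-\mathrm{Id}|$. Hence $|F-R|\le2|U^2-\mathrm{Id}|+|\Sigma(F)|$, as required.

Let $W_0^{qc}$ be the quasiconvex envelope of $W_0$. We claim that

$$\mathcal J^\pm(u,b)=\int_\Omega W_0^{qc}(\nabla'u)+c_0|b-\partial_1u\wedge\partial_2u|^2\,dx\tag{5.5}$$

for $u\in W^{1,4}(\omega,\mathbb R^3)$ and $b\in L^2(\Omega,\mathbb R^3)$. Elsewhere $\mathcal J^\pm=+\infty$ by coercivity.

For the lower bound, take a sequence of bounded energy. Along a subsequence, $u_n(\cdot,x_3)\to u$ in $L^2(\omega)$ for almost every $x_3$. Theorem A.6 on each slice and Fatou's lemma give the first term in (5.5). The second follows from the weak convergence $\Sigma(\nabla_{h_n}u_n)\rightharpoonup\Sigma(\nabla'u\,|\,b)$ in $L^2$.

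For the upper bound, the maps $u+h\int_0^{x_3}b\,dt$ show that

$$\mathcal J^+(u,b)\le\int_\Omega W(\nabla'u\,|\,b)\,dx$$

for smooth $b$. By lower semicontinuity this holds for all $b\in L^2$. Apply it to the sequence $u_i\rightharpoonup u$ from Theorem A.6 and to

$$b_i=b+\partial_1u_i\wedge\partial_2u_i-\partial_1u\wedge\partial_2u .$$

Since $b_i\rightharpoonup b$ in $L^2$, the lower semicontinuity of $\mathcal J^+$ gives (5.5). ∎

**Remark 5.1.** This density grows quartically in $F'$ and quadratically in $Fe_3$. Part 3 thus shows that condition (1.5) is sharp within the class (1.3). We make no such claim within the smaller class of densities with standard $p$-growth.

## Appendix

**Theorem A.1** (Mikhlin's theorem and transference, [19]). *Let $\mathfrak m$ be smooth on $\mathbb R^n$, with $|\partial^\alpha\mathfrak m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. Then $\mathfrak m(L\xi)$ is an $L^p$ Fourier multiplier on every torus, for $1<p<\infty$. Its norm is bounded independently of the torus and of the invertible matrix $L$.*

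We apply this to homogeneous symbols cut off near the origin. The Moore–Penrose inverse of a smooth matrix function of constant rank is smooth.

**Theorem A.2** (Malgrange, see [12, §7.6]). *On a convex open set, every smooth solution of a homogeneous system of linear differential equations with constant coefficients is a locally uniform limit of exponential polynomial solutions. Here an exponential polynomial is a finite sum of polynomials multiplied by exponentials $e^{\zeta\cdot x}$ with complex $\zeta$.*

For real systems we take real parts.

**Theorem A.3** ([18]; for the last assertion see [10, 2]). *If $\mathcal A$ has constant rank, there is a homogeneous constant-coefficient operator $\mathcal B$ of order $l\ge1$ with $\operatorname{im}B(\xi)=\ker A(\xi)$ for $\xi\neq0$. For $f$ as in (1.1), the function*

$$z\mapsto\inf\Big\{\int_{(0,1)^d}f(z+\mathcal B\psi)\,dx:\ \psi\in C_c^\infty((0,1)^d)\Big\}$$

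*is the $\mathcal A$-quasiconvex envelope of $f$. It is convex along every direction of $\Lambda$.*

**Lemma A.4.** *Let $\mu\notin\Lambda$ and let $U\subset\mathbb R^d$ be open and bounded. Suppose that $\theta_n\rightharpoonup\theta$ and $r_n\to0$ in $L^p(U)$, and that $\mathcal A(\theta_n\mu+r_n)=0$. Then $\theta$ is smooth and $\theta_n\to\theta$ in $L^p_{\rm loc}(U)$.*

*Proof.* The operator $g\mapsto\mathcal A(g\mu)$ has the symbol $A(\xi)\mu$, which does not vanish for $\xi\ne0$. It is therefore elliptic. It annihilates $\theta$, so $\theta$ is smooth. For $g$ with compact support in $U$, Theorem A.1 gives

$$\|g\|_p\le C\big(\|\mathcal A(g\mu)\|_{W^{-k,p}}+\|g\|_{W^{-k,p}}\big).$$

Take $g=\varphi(\theta_n-\theta)$ with $\varphi\in C_c^\infty(U)$. Then $\mathcal A(g\mu)$ equals $-\varphi\mathcal Ar_n$ plus terms with at most $k-1$ derivatives of $\theta_n-\theta$. By compact embedding, the right-hand side tends to zero. ∎

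**Theorem A.5** (Geometric rigidity, [11]). *There is a constant $C$ such that, for every cube $U\subset\mathbb R^3$ and every $u\in H^1(U,\mathbb R^3)$, some $R\in SO(3)$ satisfies*

$$\int_U|\nabla u-R|^2\,dx\le C\int_U\operatorname{dist}^2(\nabla u,SO(3))\,dx .$$

**Theorem A.6** (Relaxation, [1]). *Let $W_0\ge0$ be continuous, with $c|F|^4-C\le W_0(F)\le C(1+|F|^4)$. Then $u\mapsto\int_\omega W_0^{qc}(\nabla'u)\,dx'$ is sequentially weakly lower semicontinuous on $W^{1,4}(\omega,\mathbb R^3)$. For every $u$ in this space there are $u_i\rightharpoonup u$ with $\int_\omega W_0(\nabla'u_i)\,dx'\to\int_\omega W_0^{qc}(\nabla'u)\,dx'$.*

## References

[1] E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, *Arch. Rational Mech. Anal.* 86 (1984).

[2] A. Arroyo-Rabasa, G. De Philippis, F. Rindler, Lower semicontinuity and relaxation of linear-growth integral functionals under PDE constraints, *Adv. Calc. Var.* 13 (2020); arXiv:1701.02230.

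[3] G. Bouchitté, I. Fonseca, M. L. Mascarenhas, Bending moment in membrane theory, *J. Elasticity* 73 (2003).

[4] G. Bouchitté, I. Fonseca, M. L. Mascarenhas, The Cosserat vector in membrane theory: a variational approach, *J. Convex Anal.* 16 (2009).

[5] M. Bukal, I. Velčić, On the simultaneous homogenization and dimension reduction in elasticity and locality of Γ-closure, arXiv:1508.05979.

[6] S. Conti, F. Maggi, S. Müller, Rigorous derivation of Föppl's theory for clamped elastic membranes leads to relaxation, *SIAM J. Math. Anal.* 38 (2006).

[7] G. Dal Maso, *An Introduction to Γ-Convergence*, Birkhäuser, 1993.

[8] G. Dal Maso, I. Fonseca, G. Leoni, Nonlocal character of the reduced theory of thin films with higher order perturbations, *Adv. Calc. Var.* 3 (2010).

[9] I. Fonseca, S. Müller, Quasi-convex integrands and lower semicontinuity in $L^1$, *SIAM J. Math. Anal.* 23 (1992).

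[10] I. Fonseca, S. Müller, $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures, *SIAM J. Math. Anal.* 30 (1999).

[11] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002).

[12] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[13] C. Kreisbeck, S. Krömer, Heterogeneous thin films: combining homogenization and dimension reduction with directors, *SIAM J. Math. Anal.* 48 (2016).

[14] C. Kreisbeck, F. Rindler, Thin-film limits of functionals on $\mathcal A$-free vector fields, *Indiana Univ. Math. J.* 64 (2015); arXiv:1105.3848.

[15] S. Krömer, Dimension reduction for functionals on solenoidal vector fields, *ESAIM Control Optim. Calc. Var.* 18 (2012).

[16] H. Le Dret, A. Raoult, The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity, *J. Math. Pures Appl.* 74 (1995).

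[17] A. C. Pipkin, The relaxed energy density for isotropic elastic membranes, *IMA J. Appl. Math.* 36 (1986).

[18] B. Raiţă, Potentials for $\mathcal A$-quasiconvexity, *Calc. Var. Partial Differential Equations* 58 (2019); arXiv:1803.01040.

[19] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.
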